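\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rm}{R_{\mathrm{model}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Infinitely many square-free values of random polynomials}
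\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but an exponentially small proportion of the integer
polynomials of degree $d$ in about $d^2/2$ variables take infinitely many
square-free values. For odd $d$ the same is true of prime values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Take a non-constant polynomial $P\in\Z[y_1,\dots,y_n]$ without repeated
factors, whose values have no common square divisor other than $1$. It is
expected that $P$ takes infinitely many square-free values, and that it does
so on a subset of $\Z^n$ of density
\[
\mathfrak S_P:=\prod_{p\ \mathrm{prime}}
\left(1-\frac{\#\{y\in(\Z/p^2\Z)^n:P(y)=0\}}{p^{2n}}\right).
\]
For $n=1$ this was proved in degree $3$ by Hooley \cite{Hoo} and in degree $4$
in a recent preprint of OpenAI \cite{OAI}. In large degree, even the first
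assertion is not known for a single irreducible polynomial in one variable.

Granville \cite{Gra} and Poonen \cite{Poo} deduced both assertions from the
abc-conjecture, with a suitable notion of density when $n>1$. Unconditional
results in higher degree use additional variables. Greaves \cite{Gre} treated
binary forms of degree at most $6$. Destagnol and Sofos \cite{DS} used Birch's
form of the circle method \cite{Bir} to treat non-singular polynomials of any
degree $d$. They need roughly $(d-1)2^d/3$ variables for square-free values and
roughly $(d-1)2^{d-1}$ for prime values.

One can also average over the polynomials of height at most $H$. This was done
by Filaseta \cite{Fil} and by Browning and Shparlinski \cite{BS}. Sofos
\cite{Sof} then found the variance of the error term, and Simhi \cite{Sim} its
limiting distribution. For prime values there is work of Skorobogatov and Sofos
\cite{SS} and of Browning, Sofos and Ter\"av\"ainen \cite{BST}. All of these
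theorems restrict the argument of $P$ to a range depending on $H$. For any one
polynomial they therefore produce only finitely many square-free or prime
values.

We show that averaging over the coefficients produces infinitely many, once
there are about $d^2/2$ variables. Let $\cP_{d,n}(H)$ be the set of
$P\in\Z[y_1,\dots,y_n]$ of degree $d$ with all coefficients in $[-H,H]$. Let
$\varrho_\infty$ be the probability that a form of degree $d$ in $n$ variables,
with coefficients independent and uniform in $[-1,1]$, vanishes on some
two-dimensional subspace of $\R^n$.

\begin{theorem}\label{t:main}
Let $d\geq5$ and $n>\frac12(d+1)(d+4)$.
\begin{enumerate}
\item We have
\[
\liminf_{H\to\infty}
\frac{\#\{P\in\cP_{d,n}(H):P\text{ takes infinitely many square-free values}\}}
{\#\cP_{d,n}(H)}\geq1-2^{d+11-n}.
\]
\item We have
\[
\liminf_{H\to\infty}
\frac{\#\{P\in\cP_{d,n}(H):P(\Z^n)=\Z\}}{\#\cP_{d,n}(H)}
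\geq\varrho_\infty\,(1-2^{d+11-n}).
\]
In particular, these polynomials take infinitely many prime values. The
constant $\varrho_\infty$ is positive, equals $1$ when $d$ is odd, and is always
at least $1-2^{-\lfloor n/(2000(d+1)^5)\rfloor}$.
\end{enumerate}
Both bounds remain true if the terms of degree less than $d$ are prescribed and
only the leading form varies. In particular, they hold for forms.
\end{theorem}

For example, in degree $21$ we need $276$ variables and the exceptional
proportion is at most $2^{-244}$. In this degree \cite{DS} requires more than
ten million variables.

An average over $|P|\leq H$ sees only arguments of bounded size in terms of
$H$, but these can certify that infinitely many good values exist. Our
certificate is an identity
\begin{equation}\label{e:line}
P(x+th)=g(t),\qquad x,h\in\Z^n,
\end{equation}
where $g$ is a polynomial for which the conjecture is known. For the second part
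of the theorem we take $g(t)=t$. That choice is impossible when the leading form
of $P$ is definite. For the first part we instead use the fact that real
polynomials split into linear and quadratic factors, and take for $g$ a product
of such factors over $\Z$, adapted to the real position of $P$.

For fixed $x,h$ and $g$, the identity \eqref{e:line} imposes $d+1$ linear
conditions on $P$, so its solutions can be counted in mean square. Here we follow
the strategy of Browning, Le Boudec and Sawin \cite{BLS} for rational points on
random hypersurfaces, which was preceded by work of Br\"udern and Dietmann
\cite{BD} on diagonal forms. We take from \cite{BLS} the comparison with a
localised counting function by the geometry of numbers, and the use of
Schmidt's count of lattices. Linear spaces on individual hypersurfaces, in
exponentially many variables, were counted by Brandes \cite{Bra}.

\begin{remark}[Limitations]
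We do not prove the conjecture for any new polynomial in one variable, and we do
not obtain the density $\mathfrak S_P$. The square-free values that we find lie
on a line. The exceptional proportion $2^{d+11-n}$ does not tend to zero with
$H$; it accounts for polynomials for which \eqref{e:line} has few solutions
modulo some prime. Finally, the expected number of solutions of \eqref{e:line}
of size $B$ grows like $B^{2n-d(d+1)}$, so $d^2/2$ is the natural limit of the
method.
\end{remark}

\begin{notation}
We put $k:=d+1$ and $N:=\binom{n+d-1}{d}$. Polynomials in $t$ of degree at most
$d$ are identified with vectors of length $k$, and forms of degree $d$ in $n$
variables with vectors of length $N$. The symbol $|\cdot|$ is the maximum norm
and $p$ is always a prime. For a pair of vectors $\ba=(x,h)$ we write
\[
P_\ba(t):=P(x+th).
\]
Given linearly independent $v_1,\dots,v_r\in\Z^n$, let $\Lambda$ be the lattice of
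all integer vectors in their real span. We write $D$ for the determinant of
$\Lambda$ and $\gamma$ for the index of $\Z v_1+\dots+\Z v_r$ in $\Lambda$. Thus
$\gamma D$ is the volume of the parallelepiped spanned by the $v_i$, and the $v_i$
are dependent modulo $p$ exactly when $p\mid\gamma$. A pair with $\gamma=1$ is
called primitive.
\end{notation}

\section{Preparations}\label{s:prep}

The hypotheses of Theorem \ref{t:main} give $2n-dk>4k$ and $n>4d+7$. We may
therefore fix $0<\kappa<1/4$ with $\kappa(2n-dk)>k$ and $\kappa(n-4d-3)>1$. Put
\[
B:=H^\kappa,\qquad T:=HB^d,\qquad M:=B^{2n}T^{-k}.
\]
As $H\to\infty$ we have
\begin{equation}\label{e:par}
B^4=o(H),\qquad M\to\infty,\qquad HB^{4d+3-n}=o(1).
\end{equation}
Let $U\subset\R^{2n}$ be a closed cube consisting of linearly independent pairs,
and let $\cA$ be the set of primitive integer pairs in $BU$. Implied constants may
depend on $d,n,\kappa$ and $U$.

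\begin{lemma}\label{l:lattice}
Let $\rho:\Z^s\to\Z^m$ be a linear map whose image $\Gamma$ has finite index $I$,
and put $J(\rho):=\det(\rho\rho^{\mathrm t})^{1/2}$. Suppose that the kernel of
$\rho$ is spanned over $\Q$ by integer vectors of size $O(Y)$, where $Y\leq Z$.
For a compactly supported Lipschitz function $\omega$ on $\R^s$ and any
$c\in\Gamma$ we have
\[
\sum_{\substack{v\in\Z^s\\ \rho(v)=c}}\omega(v/Z)
=\frac{IZ^{s-m}}{J(\rho)}
\left(\int_{\rho(v)=c/Z}\omega(v)\,\mathrm dv+O_{s,\omega}(Y/Z)\right),
\]
where $\mathrm dv$ is the Euclidean measure on the fibre.
\end{lemma}

\begin{proof}
Let $K$ be the kernel. The orthogonal projection of $\Z^s$ to $K^\perp$ has
determinant $1/\det K$. The map $\rho$ sends it onto $\Gamma$ and multiplies
volumes by $J(\rho)$, so $\det K=J(\rho)/I$. The sum runs over a coset of $K$,
whose Voronoi cells have diameter $O(Y)$. Replacing each term by the mean of
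$\omega(\cdot/Z)$ over its cell changes it by $O(Y/Z)$. The cells that contribute
have total volume $O(Z^{s-m})$.
\end{proof}

\begin{lemma}\label{l:schmidt}
Let $r\in\{2,4\}$ and $\xi>0$. The number of linearly independent $r$-tuples of
integer vectors of size $O(B)$ with $D\leq\xi B^r$ is $O(\xi^{n-r}B^{rn})$.
\end{lemma}

\begin{proof}
By a theorem of Schmidt \cite{Sch}, there are $O(Y^n)$ lattices of the form
$V\cap\Z^n$ with rank $r$ and determinant at most $Y$, where $V$ is a subspace of
$\R^n$. Suppose that such a lattice has determinant $D$ and contains $r$
independent vectors of size $O(B)$. Then its successive minima are $O(B)$, so it
has $O(B^r/D)$ vectors of size $O(B)$. The range $Y/2<D\leq Y$ thus contributes
$O(Y^{n-r}B^{r^2})$ tuples. Sum this over dyadic $Y\leq\xi B^r$.
\end{proof}

By Cramer's rule, the linear forms vanishing at $r$ given integer vectors of size
$O(B)$ are spanned by integer forms of size $O(B^r)$. We use this in the next three
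lemmas.

\begin{lemma}\label{l:one}
Let $\ba\in\cA$, $e\in\{d-1,d\}$ and $Z\geq B^2$. Among the integer forms $G$ of
degree $e$ with $|G|\leq Z$, the proportion for which $G_\ba$ equals a given
polynomial is $O((ZB^e)^{-e-1})$.
\end{lemma}

\begin{proof}
Since $\ba$ is primitive, there are integer linear forms $\mu_1,\mu_2$ with
$(\mu_1)_\ba=1$ and $(\mu_2)_\ba=t$. Hence $\rho:G\mapsto G_\ba$ maps onto
$\Z^{e+1}$. Its kernel is spanned by products of a monomial with a linear form of
size $O(B^2)$ that vanishes on $\ba$. Homogeneity and the compactness of $U$ give
$J(\rho)\gg B^{e(e+1)}$. Now apply Lemma \ref{l:lattice} to a majorant of the
indicator function of the unit cube.
\end{proof}

Fix a Lipschitz function $\omega:\R^N\to[0,1]$ that equals $1$ on $[-1,1]^N$ and
vanishes outside $[-2,2]^N$. For $\ba,\bb\in\cA$ and $c,c'\in\Z^k$ define
\[
\nu_{\ba,\bb}(c,c'):=H^{-N}
\sum_{\substack{F\in\Z^N\\ F_\ba=c,\ F_\bb=c'}}\omega(F/H).
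\]
By the rank of $(\ba,\bb)$ we mean the rank of the four vectors involved. Lemma
\ref{l:one} shows that $\nu_{\ba,\bb}\ll T^{-k}$ whatever the rank.

\begin{lemma}\label{l:three}
If $(\ba,\bb)$ has rank $3$, then $\nu_{\ba,\bb}\ll T^{-k}(HB^{d-3})^{-d}$.
\end{lemma}

\begin{proof}
Choose an integer linear form $\lambda$ of size $O(B^2)$ with $\lambda_\ba=0$ and
$\lambda_\bb\neq0$. Apply Lemma \ref{l:one} with $e=d-1$ and $Z=H/B^2$. It yields
a set $\mathcal G$ of $\gg(HB^{d-3})^d$ forms $G$ of degree $d-1$, with
$|G|\leq H/B^2$, whose restrictions $G_\bb$ are distinct.

Let $F$ run over the forms with $|F|\leq2H$, $F_\ba=c$ and $F_\bb=c'$, and let $G$
run over $\mathcal G$. The forms $F+\lambda G$ are all distinct, because
$(F+\lambda G)_\bb=c'+\lambda_\bb G_\bb$ determines $G$. They have size $O(H)$ and
satisfy $(F+\lambda G)_\ba=c$. By Lemma \ref{l:one} there are $O(H^NT^{-k})$ such
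forms, and dividing by $\#\mathcal G$ proves the claim.
\end{proof}

\begin{lemma}\label{l:four}
Suppose that $(\ba,\bb)$ has rank $4$, with invariants $D$ and $\gamma$. There are
a lattice $\gamma\Z^{2k}\subset\Gamma\subset\Z^{2k}$, a number
$0<\tau\ll(B^4/D)^k$, and a function $\Psi:\R^{2k}\to\R$ that is $O(1)$ and has
Lipschitz constant $O(B^4/D)$, such that for all $c,c'\in\Z^k$ we have
\[
\nu_{\ba,\bb}(c,c')=\tau\,T^{-2k}\,\mathbf 1_\Gamma(c,c')
\left(\Psi(c/T,c'/T)+O(B^4/H)\right).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:lattice} to $\rho:F\mapsto(F_\ba,F_\bb)$.

We first describe the kernel. Take rational coordinates $z_1,\dots,z_n$ dual to a
basis that begins with the four given vectors. The ideal of the union of the two
planes is then
\[
(z_1,z_2)(z_3,z_4)+(z_5,\dots,z_n).
\]
It is therefore generated by the linear forms vanishing on both planes, together
with the products $\lambda\lambda'$ of linear forms with $\lambda_\ba=0$ and
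$\lambda'_\bb=0$. Hence the kernel is spanned by integer vectors of size $O(B^4)$.

We next describe the image $\Gamma$. Let $\Lambda$ be the lattice attached to the
four vectors. The dual basis of these vectors, multiplied by $\gamma$, is integral
on $\Lambda$, and integral linear forms on $\Lambda$ extend to $\Z^n$. So there are
integer linear forms $\lambda_1,\lambda_2$ that vanish on $\ba$ and satisfy
$(\lambda_1)_\bb=\gamma$ and $(\lambda_2)_\bb=\gamma t$. As $\bb$ is primitive,
there are also integer linear forms with $(\mu_1)_\bb=1$ and $(\mu_2)_\bb=t$. The
$k$ forms
\begin{equation}\label{e:forms}
\lambda_1\mu_1^{d-1-j}\mu_2^j\quad(0\leq j<d),\qquad \lambda_2\mu_2^{d-1}
\end{equation}
are mapped to $(0,\gamma t^j)$ for $0\leq j\leq d$. Moreover $\Gamma$ projects onto
the first factor $\Z^k$, since $\ba$ is primitive. It follows that
$\gamma\Z^{2k}\subset\Gamma$ and that the index satisfies $I\leq\gamma^k$.

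Now consider the real map $\rho_0:F\mapsto(F_{\ba/B},F_{\bb/B})$, for which
$\rho=B^d\rho_0$. The four rescaled vectors are $O(1)$ and span a parallelepiped of
volume $\theta:=\gamma D/B^4$. We repeat the construction \eqref{e:forms} over $\R$
for $\ba/B$ and $\bb/B$, with $1$ in place of $\gamma$. We can take
$|\lambda_i|\ll1/\theta$ and $|\mu_i|\ll1$. This gives forms $E'_0,\dots,E'_d$ with
\[
|E'_j|\ll1/\theta,\qquad\rho_0(E'_j)=(0,t^j).
\]
There are also forms $E_0,\dots,E_d$ of size $O(1)$ with $\rho_0(E_j)=(t^j,O(1))$.
The images of these $2k$ forms have determinant $\pm1$. By the Cauchy--Binet
formula and Hadamard's inequality we get $J(\rho_0)\gg\theta^k$. The same forms show
that $\rho_0$ has a right inverse of norm $O(1/\theta)$.

Put $\tau:=I/J(\rho_0)$, so that $\tau\ll(\gamma/\theta)^k=(B^4/D)^k$. Let $\Psi(u)$
be the integral of $\omega$ over the fibre $\rho_0^{-1}(u)$, which is $O(1)$. The
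fibres over $u$ and $u'$ differ by a translation of size $O(|u-u'|/\theta)$. Hence
$\Psi$ has Lipschitz constant $O(1/\theta)$, and $1/\theta\leq B^4/D$. Since
$J(\rho)=B^{2kd}J(\rho_0)$, Lemma \ref{l:lattice} gives the stated formula.
\end{proof}

\section{Transition to the model}\label{s:model}

From now on $P=F+L$, where $F$ is an integer form of degree $d$ and $L$ is an
integer polynomial with $\deg L<d$ and $|L|\leq H$. Let $g\in\Z[t]$ have degree at
most $d$. We regard $L$ and $g$ as given, and we want to show that
\[
R(F):=\#\{\ba\in\cA:P_\ba=g\}
\]
is usually positive.

Choose $C_0\geq1$ so that any four vectors coming from pairs in $U$ span a
parallelepiped of volume at most $C_0$. For $0<\epsilon<1$ put
\[
W:=\lceil C_0/\epsilon\rceil!,\qquad\eta:=\epsilon^{k+2},\qquad
\cE:=\{e\in W\Z^k:|e|\leq\eta T\}.
\]
The model replaces the equation $P_\ba=g$ by a congruence and an inequality:
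\[
\Rm(F):=\frac1{\#\cE}\,\#\{\ba\in\cA:P_\ba-g\in\cE\}.
\]

\begin{lemma}\label{l:variance}
If $H$ is sufficiently large in terms of $\epsilon$, then
\[
\sum_{|F|\leq H}\bigl(R(F)-\Rm(F)\bigr)^2\ll\epsilon M^2H^N,
\]
with an implied constant independent of $\epsilon$, $L$ and $g$.
\end{lemma}

\begin{proof}
Insert the weight $\omega(F/H)$, extend the sum to all $F$ and expand the square.
The sum is then at most $H^N\sum_{\ba,\bb\in\cA}\Delta(\ba,\bb)$. Here
$\Delta(\ba,\bb)$ is the mean over $e,e'\in\cE$ of
\begin{equation}\label{e:diff}
\nu_{\ba,\bb}(c,c')-\nu_{\ba,\bb}(c+e,c')-\nu_{\ba,\bb}(c,c'+e')
+\nu_{\ba,\bb}(c+e,c'+e'),
\end{equation}
where $c=g-L_\ba$ and $c'=g-L_\bb$. We distinguish four cases.

Suppose first that $(\ba,\bb)$ has rank $2$. As $\ba$ is primitive, the vectors of
$\bb$ are integer combinations of those of $\ba$. The coefficients are $O(1)$ by the
compactness of $U$. So there are $O(B^{2n})$ such $(\ba,\bb)$, and they contribute
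$O(B^{2n}T^{-k})=O(M)$. This is $o(M^2)$ by \eqref{e:par}.

Suppose next that the rank is $3$. Given $\ba$, one vector of $\bb$ lies outside its
plane and can be chosen in $O(B^n)$ ways. The other then lies in a known
three-dimensional space and can be chosen in $O(B^3)$ ways. By Lemma \ref{l:three}
and \eqref{e:par}, the contribution is
\[
\ll B^{3n+3}T^{-k}(HB^{d-3})^{-d}=HB^{4d+3-n}M^2=o(M^2).
\]

Now suppose that the rank is $4$ and that $D<\epsilon B^4$. Lemma \ref{l:four} gives
$\Delta(\ba,\bb)\ll(B^4/D)^kT^{-2k}$. By Lemma \ref{l:schmidt}, the range
$\xi B^4/2<D\leq\xi B^4$ contributes $O(\xi^{n-4-k}M^2)$. Since $n-4-k\geq1$, the sum
over dyadic $\xi\leq\epsilon$ is $O(\epsilon M^2)$.

Finally, suppose that the rank is $4$ and that $D\geq\epsilon B^4$. From
$\gamma D\leq C_0B^4$ we get $\gamma\leq C_0/\epsilon$, and hence $\gamma\mid W$. Thus
$(e,0)$ and $(0,e')$ lie in the lattice $\Gamma$ of Lemma \ref{l:four}, and the factor
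$\mathbf 1_\Gamma$ is the same in all four terms of \eqref{e:diff}. The Lipschitz bound
for $\Psi$ now gives
\[
\Delta(\ba,\bb)\ll\epsilon^{-k}T^{-2k}\left(\frac\eta\epsilon+\frac{B^4}H\right)
\ll\epsilon T^{-2k}
\]
for large $H$. There are $O(B^{4n})$ such $(\ba,\bb)$, so they contribute
$O(\epsilon M^2)$.
\end{proof}

\section{Local densities}\label{s:local}

We now bound the model from below. Write $\partial_iP$ for the partial derivatives
of $P$. Let $\mathcal S_p(F)$ be the set of linearly independent pairs
$\ba\in\F_p^{2n}$ such that $P_\ba=g$ in $\F_p[t]$ and such that
$(\partial_1P)_\ba,\dots,(\partial_nP)_\ba$ span the polynomials of degree less than
$d$. Define
\[
\sigma_p(F):=p^{k-2n}\,\#\mathcal S_p(F).
\]
The Jacobian matrix of $\ba\mapsto P_\ba$ has columns $(\partial_iP)_\ba$ and
$t(\partial_iP)_\ba$, so it has rank $k$ at each point of $\mathcal S_p(F)$. We apply
Hensel's lemma and the Chinese remainder theorem. They show that at least
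\begin{equation}\label{e:hensel}
W^{2n-k}\prod_{p\mid W}\sigma_p(F)
\end{equation}
residue classes $\ba$ modulo $W$ satisfy $P_\ba\equiv g\pmod W$ and are linearly
independent modulo every $p\mid W$.

\begin{lemma}\label{l:padic}
For any $L$, $g$ and $p$, the proportion of $F\in\F_p^N$ with $\sigma_p(F)<1-p^{-2}$
is at most $2p^{d+9-n}$.
\end{lemma}

\begin{proof}
Let $F$ be uniformly distributed and fix a linearly independent pair $\ba$. A linear
change of variables preserves the distribution of $F$ and the span of the partial
derivatives, so we may assume that $\ba$ consists of the first two unit vectors. Then
$F_\ba$ and the $(\partial_iF)_\ba$ with $i\geq3$ involve disjoint sets of
coefficients of $F$. They are therefore independent and uniform, and they remain so
after adding the contribution of $L$.

The probability that $n-2$ independent uniform vectors fail to span $\F_p^d$ is at
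most $p^{d+2-n}$. The proportion of linearly dependent pairs is at most $p^{2-n}$.
Hence
\[
\E\,\sigma_p\geq1-2p^{d+2-n}.
\]

If $(\ba,\bb)$ has rank $4$ over $\F_p$, then $F_\ba$ and $F_\bb$ are independent and
uniform. Both pairs then lie in $\mathcal S_p(F)$ with probability at most $p^{-2k}$.
The remaining $(\ba,\bb)$ form a proportion at most
$\sum_{i=0}^3p^{i-n}\leq p^{4-n}$ of all choices, and for them the probability is at
most $p^{-k}$. Therefore $\E\,\sigma_p^2\leq1+p^{d+5-n}$, and
\[
\E\,(\sigma_p-1)^2\leq p^{d+5-n}+4p^{d+2-n}\leq2p^{d+5-n}.
\]
The lemma follows from Chebyshev's inequality.
\end{proof}

Let $F_0$ be a real form of degree $d$. We call $\ba_0\in\R^{2n}$ \emph{regular} for
$F_0$ if it is a linearly independent pair and the map $\ba\mapsto(F_0)_\ba$ is a
submersion at $\ba_0$.

\begin{lemma}\label{l:real}
Let $\ba_0$ be regular for $F_0$ and put $g_0:=(F_0)_{\ba_0}$. There are a cube $U$ as
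in \S\ref{s:prep}, an open neighbourhood $\Omega_0$ of $F_0$ and a constant $c_0>0$
such that
\[
\vol\{\ba\in U:|G_\ba-g_0|\leq\eta/2\}\geq c_0\eta^k
\]
for all $G\in\Omega_0$ and all $0<\eta\leq1$.
\end{lemma}

\begin{proof}
Adjoin $2n-k$ of the coordinates of $\ba$ to $G_\ba$, so as to obtain a map
$\Phi_G:\R^{2n}\to\R^{2n}$ whose derivative is invertible when $(G,\ba)=(F_0,\ba_0)$.
Let $U$ be a small cube centred at $\ba_0$. By the inverse function theorem with
parameters, $\Phi_G(U)$ contains a fixed cube centred at $\Phi_{F_0}(\ba_0)$ for all
$G$ near $F_0$. The part of this fixed cube in which the first $k$ coordinates are
within $\eta/2$ of $g_0$ has volume $\gg\eta^k$. The Jacobian determinant of $\Phi_G$
is bounded on $U$, so its preimage also has volume $\gg\eta^k$.
\end{proof}

For the rest of this section we fix $F_0,g_0,U,\Omega_0$ and $c_0$ as in Lemma
\ref{l:real}. We let $g$ depend on $H$ in such a way that
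\begin{equation}\label{e:target}
g/T\to g_0\qquad\text{as }H\to\infty.
\end{equation}

\begin{lemma}\label{l:lower}
For fixed $\epsilon$ and all sufficiently large $H$, every integer form $F$ with
$F/H\in\Omega_0\cap[-1,1]^N$ satisfies
\[
\Rm(F)\geq2^{-k-2}c_0M\prod_{p\mid W}\sigma_p(F),
\]
uniformly in $L$.
\end{lemma}

\begin{proof}
Divide $U$ into equal subcubes, depending only on $\epsilon$, on each of which $G_\ba$
varies by at most $\eta/4$ for every $G\in[-1,1]^N$. Take $G=F/H$. By Lemma
\ref{l:real}, the subcubes on which $|G_\ba-g_0|\leq3\eta/4$ have total volume at least
$c_0\eta^k$. Let $Q$ be one of them. For $\ba\in BQ$ we have
\[
P_\ba/T=G_{\ba/B}+O(1/B).
\]
Hence \eqref{e:target} gives $|P_\ba-g|\leq\eta T$ for large $H$.

Fix one of the residue classes counted in \eqref{e:hensel}. We claim that for large $H$
it contains at least $\frac12W^{-2n}\vol(BQ)$ primitive pairs from $BQ$. By the Chinese
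remainder theorem, the pairs in the class that are independent modulo every $p\leq z$
have relative density
\[
\prod_{p\leq z,\ p\nmid W}(1-p^{-n})(1-p^{1-n})\geq\frac34.
\]
A pair in $BU$ that is dependent modulo a prime $p>z$ has $\gamma>z$, and so
$D\ll B^2/z$. By Lemma \ref{l:schmidt} there are $O(z^{2-n}B^{2n})$ such pairs.
Choosing $z$ large in terms of $\epsilon$ proves the claim.

The number of subcubes and classes is bounded in terms of $\epsilon$, so these
estimates are uniform in $F$ and $L$. Summing them gives
\[
\#\{\ba\in\cA:P_\ba-g\in\cE\}\geq
\tfrac12c_0\eta^kB^{2n}W^{-k}\prod_{p\mid W}\sigma_p(F).
\]
It remains to divide by $\#\cE\sim(2\eta T/W)^k$.
\end{proof}

\begin{lemma}\label{l:key}
Assume \eqref{e:target} and let $\Omega\subset\Omega_0\cap[-1,1]^N$ be a cube. Then, as
$H\to\infty$ and uniformly in $L$,
\[
\#\{F\in\Z^N\cap H\Omega:R(F)=0\}\leq\bigl(2^{d+11-n}+o(1)\bigr)\vol(\Omega)H^N.
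\]
\end{lemma}

\begin{proof}
Fix $\epsilon$. The forms in $H\Omega$ become equidistributed modulo $W$. By Lemma
\ref{l:padic}, the proportion of them with $\sigma_p(F)<1-p^{-2}$ for some $p\mid W$ is
at most
\[
\sum_p2p^{d+9-n}+o(1)\leq2^{d+11-n}+o(1),
\]
where we used $n-d-9\geq14$. Every other $F$ has
$\prod_{p\mid W}\sigma_p(F)\geq6/\pi^2$. Lemma \ref{l:lower} then gives
$\Rm(F)\gg c_0M$, with an implied constant independent of $\epsilon$. By Lemma
\ref{l:variance}, at most $O(\epsilon c_0^{-2}H^N)$ of these forms have $R(F)=0$. Since
$R$ does not depend on $\epsilon$, we may let $H\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Real lines}\label{s:real}

This section is needed only for the second part of Theorem \ref{t:main}. Let
$\mathcal Z$ be the set of real forms $F$ of degree $d$ such that $F_\ba=0$ for some
linearly independent pair $\ba$. Thus
\[
\varrho_\infty=2^{-N}\vol(\mathcal Z\cap[-1,1]^N).
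\]
Let $\mathcal Z^*\subset\mathcal Z$ be the set of forms for which such an $\ba$ can be
chosen regular.

\begin{lemma}\label{l:sard}
The set $\mathcal Z^*$ is a non-empty open cone, and $\mathcal Z\setminus\mathcal Z^*$
has measure zero. In particular $\varrho_\infty>0$.
\end{lemma}

\begin{proof}
Openness follows from the implicit function theorem. The pair consisting of the first
two unit vectors shows that $\mathcal Z^*$ contains the form
\begin{equation}\label{e:example}
F^*:=\sum_{j=0}^{d-1}y_{j+3}\,y_1^{d-1-j}y_2^j.
\end{equation}
For a linearly independent pair $\ba$ the linear map $F\mapsto F_\ba$ is surjective.
Hence the set of $(F,\ba)$ with $\ba$ linearly independent and $F_\ba=0$ is a manifold.
Its projection to $F$ is a submersion at $(F,\ba)$ exactly when $\ba$ is regular for
$F$. So $\mathcal Z\setminus\mathcal Z^*$ consists of critical values, and Sard's
theorem applies.
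\end{proof}

\begin{lemma}\label{l:odd}
If $d$ is odd, then $\varrho_\infty=1$.
\end{lemma}

\begin{proof}
Put $m=k/2$. Let $x$ and $h$ be supported on two disjoint sets of $m+1$ coordinates.
The coefficient of $t^j$ in $F(x+th)$ has bidegree $(d-j,j)$ in $(x,h)$. Thus $m$ of
the coefficients are odd in $x$ and even in $h$, and the other $m$ are even in $x$ and
odd in $h$. Together they form a section of $\xi_1^{\oplus m}\oplus\xi_2^{\oplus m}$
over $\R\mathbb P^m\times\R\mathbb P^m$, where $\xi_1,\xi_2$ are the two tautological
line bundles. The top Stiefel--Whitney class of this bundle is
$w_1(\xi_1)^mw_1(\xi_2)^m$, which is non-zero. So the section has a zero, and
$F\in\mathcal Z$.
\end{proof}

\begin{lemma}\label{l:even}
We have $\varrho_\infty\geq1-2^{-\lfloor n/(2000k^5)\rfloor}$.
\end{lemma}

\begin{proof}
The restrictions of a random form to disjoint sets of variables are independent. It is
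therefore enough to show that $\varrho_\infty\geq1/2$ when $n=2000k^5$.

Put $m=1600k^4$ and choose disjoint sets $I_0,\dots,I_d\subset\{3,\dots,n\}$ of size
$m$. For $j<d$ and $i\in I_j$, let $\zeta_i$ be the coefficient of
$y_iy_1^{d-1-j}y_2^j$ in $F$. For $i\in I_d$, let $\zeta_i$ be the coefficient of
$y_iy_2^{d-1}$. Given $s=(s_0,\dots,s_d)\in[-8,8]^k$, substitute
\[
y_1=1,\quad y_2=t,\quad
y_i=\frac{\sgn(\zeta_i)s_j}m\ \ (i\in I_j,\ j<d),\quad
y_i=\frac{\sgn(\zeta_i)s_d\,t}m\ \ (i\in I_d),
\]
and set the other variables to zero. This is of the form $y=x+th$ with $x,h$ linearly
independent. The coefficient of $t^j$ in $F(y)$ equals
\begin{equation}\label{e:miranda}
\beta_j+\mu_js_j+\sum_{\alpha\neq0}Z_{j,\alpha}s^\alpha,
\qquad\text{where }|\beta_j|\leq1\text{ and }
\mu_j=\frac1m\sum_{i\in I_j}|\zeta_i|.
\end{equation}
If the monomial $s^\alpha$ has degree $l$, then $m^lZ_{j,\alpha}$ is a signed sum of at
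most $m^l$ coefficients of $F$. These coefficients are different from the $\zeta_i$, and
the signs depend only on the $\zeta_i$. Hence $\E|Z_{j,\alpha}|\leq m^{-l/2}$, and
\[
\E\sum_{j=0}^d\sum_{\alpha\neq0}|Z_{j,\alpha}|\,8^{\deg s^\alpha}
\leq k\sum_{l\geq1}\left(\frac{8k}{\sqrt m}\right)^l\leq\frac25.
\]
So the double sum on the left exceeds $1$ with probability at most $2/5$. By
Chebyshev's inequality, the probability that some $\mu_j$ is less than $1/4$ is at most
$2k/m<1/10$. Outside these two events, \eqref{e:miranda} is non-negative on the face
$s_j=8$ and non-positive on the face $s_j=-8$, for every $j$. The
Poincar\'e--Miranda theorem then gives a common zero, so that $F\in\mathcal Z$.
\end{proof}

\section{Conclusion of the proof}\label{s:end}

We first construct the polynomials $g$ needed for square-free values.

\begin{lemma}\label{l:target}
Let $g_0\in\R[t]$ have degree $d$ and no repeated root. For all large $H$ there is
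$g\in\Z[t]$ of degree $d$ that takes infinitely many square-free values, and these
polynomials can be chosen to satisfy \eqref{e:target}.
\end{lemma}

\begin{proof}
Write $g_0=q_1\cdots q_s$ with real factors of degree $1$ or $2$, and put
$T_i:=T^{\deg(q_i)/d}$. We define $Q_i\in\Z[t]$ as follows. Round the non-constant
coefficients of $T_iq_i$ to multiples of $d!$, and let $A\asymp T_i$ be the resulting
leading coefficient. Then choose a constant term that is congruent to $1$ modulo $d!$,
coprime to $A$, and within $O(T_i^{1/2})$ of $T_iq_i(0)$. This is possible by the sieve
of Eratosthenes and the divisor bound.

Let $g:=Q_1\cdots Q_s$. Then \eqref{e:target} holds, so $g$ has no repeated root once
$H$ is large. For $p\leq d$ we have $g\equiv1\pmod p$. For $p>d$ the reduction of $g$
is non-zero, because each $Q_i$ is primitive, and so it has at most $d<p$ roots. Thus no
prime divides all values of $g$. For all large $p$ the polynomial $g$ has at most $d$
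roots modulo $p^2$. It follows that $\mathfrak S_g>0$.

The rest is the classical sieve, with $g$ now fixed. Let $z$ be large, and suppose that
$p>z$ and $p^2\mid g(t)\neq0$ for some $1\leq t\leq X$. The prime $p$ divides no
resultant of two distinct $Q_i$, so $p^2\mid Q_i(t)$ for some $i$. Hence $p\ll_gX$. The
number of such $t$ is
\[
\ll\sum_{z<p\ll_gX}\left(\frac X{p^2}+1\right)\ll_g\frac Xz+\frac X{\log X}.
\]
Treating the primes $p\leq z$ by the Chinese remainder theorem and letting
$z\to\infty$, we find that $g(t)$ is square-free on a set of density $\mathfrak S_g$.
\end{proof}

To prove the first part of Theorem \ref{t:main}, let $\ba_0$ consist of the first two
unit vectors. Let $\mathcal O$ be the set of real forms $F_0$ such that $\ba_0$ is
regular for $F_0$ and $(F_0)_{\ba_0}$ has degree $d$ and no repeated root. This set is
Zariski open. It contains $y_1^d+y_2^d+F^*$, with $F^*$ as in \eqref{e:example}, and so
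it has full measure. To each $F_0\in\mathcal O$ we attach the neighbourhood $\Omega_0$
of Lemma \ref{l:real} and the polynomials $g$ of Lemma \ref{l:target}.

Given $\delta>0$, choose a compact set $\mathcal C\subset\mathcal O\cap[-1,1]^N$ of
volume at least $(1-\delta)2^N$, and cover it by finitely many of the sets $\Omega_0$.
Divide $[-1,1]^N$ into cubes so small that each cube meeting $\mathcal C$ lies in one of
these sets. Apply Lemma \ref{l:key} to every such cube. We find that, uniformly in $L$,
the identity \eqref{e:line} has a solution for at least
\[
\bigl((1-\delta)(1-2^{d+11-n})-o(1)\bigr)(2H)^N
\]
forms $F$ with $|F|\leq H$, where $g$ is the polynomial attached to the cube. For each
of these forms, $P=F+L$ takes all the values of $g$, and hence infinitely many
square-free values. Letting $\delta\to0$ gives the first part for prescribed $L$.
Averaging over $L$ gives it for $\cP_{d,n}(H)$.

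For the second part we argue in the same way, with $\mathcal Z^*$ in place of
$\mathcal O$. For $F_0\in\mathcal Z^*$ choose a regular $\ba_0$ with
$(F_0)_{\ba_0}=0$. Then $g_0=0$, so $g(t)=t$ satisfies \eqref{e:target}. By Lemma
\ref{l:sard} we can take $\mathcal C$ of volume at least
$(1-\delta)\varrho_\infty2^N$. Hence a proportion at least
$\varrho_\infty(1-2^{d+11-n})-o(1)$ of the forms $F$ admit $x,h\in\Z^n$ with
$P(x+th)=t$, and for these $P(\Z^n)=\Z$. The assertions about $\varrho_\infty$ are
Lemmas \ref{l:sard}, \ref{l:odd} and \ref{l:even}. \qed

\end{document}
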